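\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\kk}{\mathbf k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
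\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}

\begin{document}

\title[Integrality of Adapted Pairs]{Integrality of Adapted Pairs for Biparabolics and its Failure for Regular Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

Let $\fa$ be the canonical truncation of a biparabolic subalgebra of a semisimple Lie algebra. It is shown that for every adapted pair $(h,\eta)$ of $\fa$ the eigenvalues of $\ad h$ are integers. There is no restriction on the type, and the invariant algebra $Y(\fa)$ is not assumed polynomial. Indeed every adapted pair is shown to give a Weierstrass section, so that polynomiality is a consequence. Joseph had obtained integrality for truncated parabolics in type $C$, and in general a bound on denominators when $Y(\fa)$ is polynomial. The same conclusions are obtained for the centralizer of any nilpotent element.

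On the other hand integrality fails for regular Lie algebras in general. We exhibit a perfect Lie algebra of dimension $52$, with polynomial invariant algebra, having an adapted pair for which $21/2$ is an eigenvalue.

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.

\subsection{Adapted pairs}\label{1.1}

Let $\bA$ be a connected linear algebraic group with Lie algebra $\fa$. Write $Y(\fa)$ for the algebra of invariants in $S(\fa)=\kk[\fa^*]$ and $Sy(\fa)$ for the span of the semi-invariants. The stabilizers of $\xi\in\fa^*$ are denoted by $\bA^\xi$ and $\fa^\xi$. The index $\ell(\fa)$ is the least value of $\dim\fa^\xi$, and $\xi$ is regular if it attains this value.

An \emph{adapted pair} $(h,\eta)$ consists of $h\in\fa$ and a regular $\eta\in\fa^*$ with $h\eta=-\eta$. We always take $h$ semisimple, since passing to the semisimple part affects neither this relation nor the eigenvalues of $\ad h$. The pair is \emph{integral} if these eigenvalues lie in $\mathbb Z$.

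Let $V$ be an $h$-stable complement to $\fa\eta$ in $\fa^*$. The eigenvalues $m_i$ of $h$ on $V$ are the \emph{exponents} of the pair. One calls $\eta+V$ a \emph{Weierstrass section} if restriction $Y(\fa)\to\kk[\eta+V]$ is an isomorphism. The model is Kostant's slice for a semisimple Lie algebra \cite{K1}.

\subsection{Truncated biparabolics and regular Lie algebras}\label{1.2}

The canonical truncation $\fa_\Lambda$ of $\fa$ is the common kernel of the weights of $Sy(\fa)$. It satisfies $Sy(\fa)=Sy(\fa_\Lambda)=Y(\fa_\Lambda)$ \cite[Satz 6.1]{BGR}. The algebra $\fa$ is called \emph{regular} if $Sy(\fa)=Y(\fa)$ and this algebra is polynomial. In that case, by Joseph and Shafrir \cite[Cor.~2.3]{JS}, any adapted pair gives a Weierstrass section, and the $m_i+1$ are the degrees of the homogeneous generators of $Y(\fa)$.

Let $\fg$ be semisimple, with Cartan subalgebra $\fh$, roots $\Delta$, positive roots $\Delta^+$ and simple roots $\pi$. Given $\pi_1,\pi_2\subset\pi$, let $\fn_1^-$ (resp.\ $\fn_2$) be the span of the root vectors $x_\alpha$ with $\alpha\in-\mathbb N\pi_1$ (resp.\ $\alpha\in\mathbb N\pi_2$). Up to conjugation the biparabolic subalgebras of $\fg$ are the
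$$\fq=\fq_{\pi_1,\pi_2}=\fn_1^-\oplus\fh\oplus\fn_2 .$$
Their truncations are regular in types $A$ and $C$ \cite{FJ1,J2}, but not always \cite{Y2}.

\subsection{The integrality question}\label{1.3}

Elashvili asked whether adapted pairs are integral. This is false for Frobenius Lie algebras in general, and the question was raised again for regular Lie algebras in \cite[1.4]{J5} and \cite[1.9]{FJ2}.

Integrality holds for truncated biparabolics in type $A$ \cite{FJ2}. Joseph \cite{J5} extended this to the case when $\pi_1$ and $\pi_2$ are both of type $A$ and, in his main theorem, to truncated parabolics in type $C$. For a regular truncated biparabolic of any type he showed that the eigenvalues lie in $\frac1m\mathbb Z$, with $m$ a coefficient of the highest root. He also proved integrality for Frobenius biparabolics. We know of no later progress on the question.

A related question is whether an adapted pair gives a Weierstrass section when polynomiality is not known beforehand. For various families of truncated parabolics this has been verified by computing an upper bound on the character of $Y(\fa)$ from an explicit pair and comparing it with a lower bound \cite{FL,F}.

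\subsection{}\label{1.4}

Our main result answers both questions for all biparabolics.

\begin{thm}
Let $\fg$ be semisimple and simply connected $\bG$ have Lie algebra $\fg$. Let $\fa$ be the canonical truncation of a biparabolic subalgebra $\fq$ of $\fg$, and $\bA\subset\bG$ the corresponding connected subgroup.

(i) For every regular $\xi\in\fa^*$ the group $\bA^\xi$ is commutative.

(ii) For every adapted pair $(h,\eta)$ of $\fa$ the exponents lie in $\mathbb N$ and $\eta+V$ is a Weierstrass section. In particular $Sy(\fq)$ is polynomial as soon as $\fa$ has an adapted pair.

(iii) Every adapted pair of $\fa$ is integral.
\end{thm}

Theorem \ref{6.1} gives the same three assertions for the centralizer of a nilpotent element of $\fg$. For arbitrary regular Lie algebras the answer is negative.

\subsection{}\label{1.5}

\begin{thm}
There is a regular algebraic Lie algebra of dimension $52$ and index $2$ having an adapted pair which is not integral.
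\end{thm}

\subsection{Methods and sources}\label{1.6}

In Section \ref{2} we show that an adapted pair of a regular Lie algebra is integral exactly when a certain diagonalizable group is central in the general stabilizer. To study stabilizers for a truncated biparabolic, we realize $\fa^*$ as the normal space at the identity to an orbit of a subgroup of $\bG\times\bG$ acting on $\bG$ (Section \ref{4}). The invariants of that action always form a polynomial algebra, and its general stabilizers are accessible (Section \ref{5}). Section \ref{3} transfers this information to the normal space.

Several ingredients are borrowed. The matrix coefficients of \ref{4.3} and their lowest terms are those used by Fauquant-Millet and Joseph \cite{FJ1,J2} for their lower bound on $Sy(\fq)$. Lemma \ref{4.2} is a form of the upper bounds of Tauvel and Yu \cite{TY} and of Joseph \cite{J2}, and the descriptions of $\fq_\Lambda$ and of its index recovered in \ref{4.5} go back to \cite{J2}. For centralizers, lowest terms of invariants were introduced by Panyushev, Premet and Yakimova \cite{PPY}. The induction in \ref{5.2} is of the kind used by Lusztig \cite{L}, following B\'edard, and by Lu and Yakimov \cite{LY}. The descent and extension across codimension two in \ref{2.3} resemble Ng\^o's treatment of regular centralizers \cite[2.1]{N}.

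\section{The Regular Case}\label{2}

\subsection{}\label{2.1}

Let $(h,\eta)$ be an adapted pair for $\fa$, and $\bT$ a maximal torus of $\bA$ whose Lie algebra contains $h$. For a character $\chi$ of $\bT$, write $\chi(h)$ for the value of its differential on $h$. Set
$$\bD=\bigcap_{\chi(h)\in\mathbb Z}\Ker\chi .$$
Over $\mathbb C$ this group contains $\exp(2\pi ih)$. A character $\chi$ is trivial on $\bD$ if and only if $\chi(h)\in\mathbb Z$. So in any $\bT$ module the fixed space of $\bD$ is the sum of the integer eigenspaces of $h$. In particular $\bD$ fixes $\eta$, and \emph{the pair is integral if and only if $\bD$ is central in $\bA$}.

For $c\in\kk^*$ the homomorphism $\chi\mapsto c^{\chi(h)}$, defined when $\chi(h)\in\mathbb Z$, extends to all characters because $\kk^*$ is divisible. Hence some $t_c\in\bT$ acts by $c^m$ on each eigenspace of $h$ with eigenvalue $m\in\mathbb Z$.

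\subsection{}\label{2.2}

\textbf{For the rest of this section assume that $Sy(\fa)=Y(\fa)$, that the exponents lie in $\mathbb N$, and that $\Sigma:=\eta+V$ is a Weierstrass section.} By \ref{1.2} this holds if $\fa$ is regular. Then $\bD$ fixes $\Sigma$ pointwise.

\begin{lemma}
The action map $\mu:\bA\times\Sigma\to\fa^*$ is smooth, all points of $\Sigma$ are regular, and the complement of the image of $\mu$ has codimension at least $2$.
\end{lemma}

\begin{proof}
The set of $s\in\Sigma$ with $\fa s+V\neq\fa^*$ is closed and does not contain $\eta$. It is stable under $s\mapsto c\,t_cs$. This map fixes $\eta$ and multiplies the eigenvectors in $V$ by the $c^{m_i+1}$, so letting $c$ tend to $0$ shows that the set is empty. This gives the first two assertions.

A divisorial component of the complement of the open set $\bA\Sigma$ would be $\bA$ stable. It would thus be the zero set of a non-constant semi-invariant $p$, and $p\in Y(\fa)$. But $p|_\Sigma$ is non-constant and so has a zero, which is absurd.
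\end{proof}

\subsection{}\label{2.3}

\begin{prop}
The pair $(h,\eta)$ is integral if and only if $\bD$ is central in $\bA^s$ for all $s$ in some dense open subset of $\Sigma$.
\end{prop}

\begin{proof}
Necessity is clear from \ref{2.1}. For the converse fix $\delta\in\bD$ and define $\tilde\psi:\bA\times\Sigma\to\bA$ by $\tilde\psi(a,s)=a\delta a^{-1}$. If $as=a's'$, then $s=s'$, since invariants separate the points of $\Sigma$. Thus $a^{-1}a'\in\bA^s$, and for general $s$ this element commutes with $\delta$. So $\tilde\psi$ is constant on the general fibres of $\mu$, and $\tilde\psi=\psi\circ\mu$ for an equivariant rational map $\psi$ from $\fa^*$ to the affine variety $\bA$.

Since $\mu$ is smooth, the coordinates of $\psi$ have no pole along a divisor meeting $\bA\Sigma$. By Lemma \ref{2.2} they have no poles at all, so $\psi$ is a morphism on $\fa^*$. The conjugacy class of the semisimple element $\delta$ is closed in $\bA$ \cite[9.2]{B}, so it contains $\psi(0)$. By equivariance $\psi(0)$ is central. Hence $\delta$ is central.
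\end{proof}

\section{Passage to a Normal Space}\label{3}

\subsection{}\label{3.1}

Let a connected linear algebraic group $\bK$, with Lie algebra $\fk$, act on a smooth irreducible variety $X$. Fix $x_0\in X$ and let $\bA$ be the identity component of its stabilizer. Let $\mathscr T$ be the tangent space at $x_0$, and $N=\mathscr T/\fk x_0$ the normal space, which is an $\bA$ module. We assume given the following.

\smallskip
(a) An $\bA$ equivariant isomorphism $\varepsilon$ from the formal neighbourhood of $0$ in $\mathscr T$ to that of $x_0$ in $X$, whose differential is the identity.

(b) A $\bK$ invariant morphism $f:X\to\kk^r$ with $f(x_0)=0$, whose differential is surjective at every point whose orbit has codimension at most $r$.
\smallskip

Through $\varepsilon$ each $y\in\fk$ defines a formal vector field on $\mathscr T$ with constant term $yx_0$. This field is linear if $y\in\fa$. For non-zero $p\in\kk[X]$, let $\bar p\in\kk[\mathscr T]$ be the lowest non-zero homogeneous term of $p\circ\varepsilon$.

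\begin{lemma}
If $p$ is $\bK$ invariant, then $\bar p$ factors through $N$ and lies in $\kk[N]^{\bA}$.
\end{lemma}

\begin{proof}
For $y\in\fk$, the lowest term of the equation $yp=0$ says that the derivative of $\bar p$ in the direction $yx_0$ vanishes. Invariance under $\bA$ follows from (a).
\end{proof}

\subsection{}\label{3.2}

Identify $N$ with a complement to $\fk x_0$ in $\mathscr T$. It can be chosen stable under any given reductive subgroup of $\bA$. Write $f\circ\varepsilon|_N=\sum_{d\geq1}F_d$, with $F_d:N\to\kk^r$ homogeneous of degree $d$.

Let $t$ be an indeterminate. For $\xi\in N$ we obtain a $\kk((t))$-point $x=\varepsilon(t\xi)$ of $X$, whose tangent space $\varepsilon$ identifies with $\mathscr T\otimes\kk((t))$. For $v\in N$ one has
$$df_x(v)=\sum_{d\geq1}t^{d-1}(dF_d)_\xi(v).\eqno(*)$$

\begin{lemma}
Suppose that $\fa\xi$ has codimension at most $r$ in $N$, and let $V$ be a complement to it. Then $\dim V=r$, the tangent space at $x$ is the direct sum of $V\otimes\kk((t))$ and the span of $\fk x$, and $df_x$ maps $V\otimes\kk((t))$ isomorphically onto $\kk((t))^r$.
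\end{lemma}

\begin{proof}
For $y\in\fk$ one has $yx\equiv yx_0 \bmod t$, whilst for $y\in\fa$ one has $t^{-1}yx=y\xi$. Now $\fk x_0+\fa\xi+V=\mathscr T$. By Nakayama's lemma $\fk x$ and $V$ span $\mathscr T\otimes\kk((t))$. So the orbit of $x$ has codimension at most $\dim V\leq r$.

Condition (b) is an inclusion between two open subsets of $X$, so it applies to $x$. Thus $df_x$ is surjective. Since it vanishes on $\fk x$, all the assertions follow.
\end{proof}

\subsection{}\label{3.3}

\begin{prop}
Let $h\in\fa$ be semisimple and $\eta\in N$ satisfy $h\eta=-\eta$. Suppose that $\fa\eta$ has codimension $r$, and let $V$ be an $h$-stable complement to it. Then the eigenvalues of $h$ on $V$ lie in $\mathbb N$, and restriction $\kk[N]^{\bA}\to\kk[\eta+V]$ is an isomorphism.
\end{prop}

\begin{proof}
Take $N\subset\mathscr T$ stable under a torus of $\bA$ whose Lie algebra contains $h$. Choose a basis $v_1,\dots,v_r$ of $V$ with $hv_i=(d_i-1)v_i$, where a priori $d_i\in\kk$. Write $v=\sum s_iv_i$. Since $F_d$ is annihilated by $h$ and $(h+1)(\eta+v)=\sum d_is_iv_i$, Euler's identity gives
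$$\sum_id_is_i\frac{\partial}{\partial s_i}F_d(\eta+v)=d\,F_d(\eta+v).$$
Thus $F_d(\eta+v)$ is homogeneous of weight $d$ when $s_i$ is given weight $d_i$. In particular
$$F_d(\eta)=0\ \text{ for all }d,\qquad (dF_d)_\eta(v_i)=0\ \text{ unless }d=d_i.\eqno(*)$$
By Lemma \ref{3.2} and \ref{3.2}$(*)$, each $d_i$ is therefore a positive integer, and the vectors $(dF_{d_i})_\eta(v_i)$ form a basis of $\kk^r$.

Consequently $\Phi(s):=\sum_dF_d(\eta+v)$ is an $r$-tuple of formal power series in $s_1,\dots,s_r$, without constant term and with invertible linear part. Moreover
$$f(\varepsilon(t(\eta+v)))=\Phi(t^{d_1}s_1,\dots,t^{d_r}s_r).$$
Truncating the formal inverse of $\Phi$, we obtain polynomials $P_i$ such that $P_i(\Phi(s))-s_i$ has only terms of degree greater than $d_i$. The $\bK$ invariant $p_i=P_i\circ f$ then satisfies
$$p_i(\varepsilon(t(\eta+v)))\equiv t^{d_i}s_i\mod t^{d_i+1}.\eqno(**)$$

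Since $\fa\eta+V=N$, the set $\bA(\eta+V)$ is dense in $N$, and the restriction map is injective. By Lemma \ref{3.1} the non-zero polynomial $\bar p_i$ lies in $\kk[N]^{\bA}$, so it does not vanish identically on $\eta+V$. Then $(**)$ forces $\bar p_i$ to have degree $d_i$ and to restrict to $s_i$. Hence restriction is surjective.
\end{proof}

\subsection{}\label{3.4}

Reductive groups are not assumed connected here.

\begin{prop}
Suppose that $N\cong\fa^*$ as an $\bA$ module and that $\ell(\fa)=r$. Suppose also that for all $x'$ in a dense open subset of $X$, every reductive subgroup of the stabilizer $\bK^{x'}$ is commutative. Then $\bA^\xi$ is commutative for every regular $\xi\in\fa^*$.
\end{prop}

\begin{proof}
Write $\bA^\xi=\bR\ltimes\bU$ with $\bR$ reductive and $\bU$ the unipotent radical. Choose $N\subset\mathscr T$ and a complement $V$ to $\fa\xi$, both stable under $\bR$. Then $\bR$ fixes $x=\varepsilon(t\xi)$, and $df_x(gv)=df_x(v)$ for all $g\in\bR$, $v\in V$. By Lemma \ref{3.2}, $\bR$ acts trivially on $V\cong(\fa^\xi)^*$. So it centralizes $\bU$. Also $\bU$ is commutative, because $\fa^\xi$ is \cite[1.11.7]{D}.

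The fixed point variety $X^{\bR}$ is smooth, and its tangent space at $x$ consists of the fixed vectors, so contains $V$. By Lemma \ref{3.2} the action map $\bK\times X^{\bR}\to X$ has surjective differential at $(1,x)$, so it is dominant. Thus a conjugate of $\bR$ fixes a point of the given open set, and $\bR$ is commutative.
\end{proof}

\section{Truncated Biparabolics - A Model in the Group}\label{4}

In this section and the next, $\fq=\fq_{\pi_1,\pi_2}$ is arbitrary and $\bG$ is simply connected. We identify $\fh$ with $\fh^*$ through the Killing form. The subspaces of $\fh$ considered below are defined over $\mathbb Q$, where the form is positive definite.

\subsection{}\label{4.1}

Let $w_i$ be the longest element of the Weyl group of $\pi_i$, and $E_i\subset\kk\pi_i$ its $(-1)$-eigenspace. Put $\pi_\cap=\pi_1\cap\pi_2$. Let $\fz$ and $\fh_0$ be the orthogonals in $\fh$ of $\pi_\cap$ and of $E_1+E_2$ respectively.

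The operator $w_1-w_2$ is self-adjoint, with kernel $(E_1\cap E_2)\oplus\fh_0$. Its image is thus the orthogonal of $E_1\cap E_2$ in $E_1+E_2$. Since $E_1\cap E_2\subset\kk\pi_\cap$, we obtain
$$\Theta:=\fz\cap\im(w_1-w_2)=\fz\cap(E_1+E_2).$$
Set $\Omega=\{\lambda\in\fh\mid(w_1-w_2)\lambda\in\fz\}$ and $r=\dim\Omega$. Then $(w_1-w_2)\Omega=\Theta$ and
$$r=\dim\Theta+\dim(E_1\cap E_2)+\dim\fh_0.\eqno(*)$$

For $\alpha\in\pi_\cap$ the roots $-w_1\alpha$ and $-w_2\alpha$ are simple. A weight lies in $\Omega$ exactly when, for each such $\alpha$, it takes the same value on their two coroots. So the dominant integral weights in $\Omega$ form a free monoid $\Omega^+$. Its generators $\lambda_1,\dots,\lambda_r$ are the sums of fundamental weights over the classes of the equivalence relation on $\pi$ generated by $-w_1\alpha\sim-w_2\alpha$, $\alpha\in\pi_\cap$.

The characters of $\fq$ identify with the elements of $\fz$. Let $\ft$ be the orthogonal of $\Theta$ in $\fh$, and \emph{define} $\fa=\fn_1^-\oplus\ft\oplus\fn_2$. We shall see in \ref{4.5} that $\fa=\fq_\Lambda$.

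\subsection{}\label{4.2}

We use two facts about the Kostant cascade $B_i$ of $\pi_i$ \cite[Sect.~2]{J1}, \cite{K2}. It is a basis of $E_i$. Moreover, consider the linear form on the span of the positive root vectors of $\pi_i$ which equals $1$ on the $x_\beta$, $\beta\in B_i$, and $0$ on the other root vectors. Its stabilizer in that nilpotent algebra is spanned by the $x_\beta$, $\beta\in B_i$.

\begin{lemma}
The weights of $Sy(\fq)$ lie in $\Theta$, and $\ell(\fa)\leq r$.
\end{lemma}

\begin{proof}
Filter $\fq$ by giving $\fh$ degree $0$ and $x_\alpha$ degree the absolute value of the height of $\alpha$. The associated graded Lie algebra is $\tilde\fq=\fh\ltimes\tilde\fn$, where $\tilde\fn=\fn_1^-\times\fn_2$. That of $\fa$ is $\tilde\fa=\ft\ltimes\tilde\fn$.

Write $\tilde\fn=\mathfrak o\oplus\mathfrak y$, where $\mathfrak o$ is spanned by the root vectors for $-B_1\sqcup B_2$ and $\mathfrak y$ by the others. Let $\xi\in\tilde\fq^*$ equal $1$ on the former root vectors and $0$ on $\fh+\mathfrak y$. The form $\xi([\ ,\ ])$ is non-degenerate on $\mathfrak y$, vanishes on $\fh\times\fh$ and on $\mathfrak o\times\mathfrak o$, and makes $\mathfrak y$ orthogonal to $\fh+\mathfrak o$.

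Let $Z\subset\tilde\fq^*$ be the annihilator of $\mathfrak y$. Then $\tilde\fn\xi+Z=\tilde\fq^*$, so a non-zero $\tilde\fn$ invariant polynomial cannot vanish on $Z$. This applies to the leading term of a semi-invariant of $\fq$. Since $\fh_0$ acts trivially on $Z$, the weight of the semi-invariant vanishes on $\fh_0$. So it lies in $\fz\cap(E_1+E_2)=\Theta$.

The pairing of $\ft$ with $\mathfrak o$ has kernel $\fh_0$ in $\ft$. The index cannot decrease on passing to the associated graded algebra, so
$$\ell(\fa)\leq\dim\ft+\dim E_1+\dim E_2-2(\dim\ft-\dim\fh_0).$$
Substitute $\dim E_1+\dim E_2=\dim\fh-\dim\fh_0+\dim(E_1\cap E_2)$ and $\dim\fh-\dim\ft=\dim\Theta$. By \ref{4.1}$(*)$ the right hand side becomes $r$.
\end{proof}

\subsection{}\label{4.3}

Let $\bL$ be the standard Levi subgroup defined by $\pi_\cap$, with roots $\Delta_\cap$ and connected centre $\bZ$. Since $\pi_\cap\subset-w_i\pi$, the sets
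$$w_1\Delta^+\cup\Delta_\cap\quad\text{and}\quad(-w_2\Delta^+)\cup\Delta_\cap$$
are the root sets of parabolic subgroups $\bP_+=\bL\bU_+$ and $\bP_-=\bL\bU_-$, with common Levi factor $\bL$. Their intersection is the root set of $\fq$. So $\bQ=\bP_+\cap\bP_-$ has Lie algebra $\fq$, and the orthogonal of $\fq$ in $\fg$ is $\fu_++\fu_-$.

Let $\bP_-\times\bP_+$ act on $\bG$ by $(p_-,p_+)g=p_-gp_+^{-1}$, and set
$$\bK_0=\{(lu_-,lu_+)\mid l\in[\bL,\bL],\ u_\pm\in\bU_\pm\}.$$
This group has no non-trivial characters.

\begin{lemma}
The algebra $\kk[\bG]^{\bK_0}$ has a basis $f_\lambda$, $\lambda\in\Omega^+$, with
$$f_\lambda(z_-gz_+^{-1})=(w_2\lambda)(z_-)\,(w_1\lambda)(z_+)^{-1}f_\lambda(g),\qquad z_\pm\in\bZ.$$
It is the polynomial algebra on $f_{\lambda_1},\dots,f_{\lambda_r}$.
\end{lemma}

\begin{proof}
Let $V(\lambda)$ be the simple module with highest weight $\lambda$. The spaces $V(\lambda)^{\bU_+}$ and $V(\lambda)/\fu_-V(\lambda)$ are simple $\bL$ modules, with lowest weights $w_1\lambda$ and $w_2\lambda$ respectively. The $\bU_-\times\bU_+$ invariant matrix coefficients of $V(\lambda)$ form the tensor product of the first module with the dual of the second. By Schur's lemma this contains an $[\bL,\bL]$ invariant exactly when $(w_1-w_2)\lambda$ is orthogonal to $\pi_\cap$, and the invariant is then unique up to scalars. This gives the basis and the displayed formula.

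The Cartan product of two non-zero matrix coefficients is non-zero. So $f_\lambda f_\nu$ is a non-zero multiple of $f_{\lambda+\nu}$ plus a combination of the $f_\tau$ with $\tau<\lambda+\nu$ in the dominance order. By triangularity the monomials in the $f_{\lambda_j}$ form a basis.
\end{proof}

\subsection{}\label{4.4}

Let $\bK$ be the identity component of the subgroup of $\bK_0(\bZ\times\bZ)$ fixing all the $f_\lambda$. Define $f:\bG\to\kk^r$ to have components $f_{\lambda_j}-f_{\lambda_j}(1)$. The argument below is familiar for linear actions (cf.\ \cite{JS}).

\begin{lemma}
The differential of $f$ is surjective at every point whose $\bK$ orbit has codimension at most $r$.
\end{lemma}

\begin{proof}
The components of $f$ are algebraically independent. So $df$ is generically surjective, and every orbit has codimension at least $r$. On the open set where equality holds, the conormal spaces to the orbits form a vector bundle of rank $r$. The exterior product of the components of $df$ is a non-zero invariant section of its determinant.

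Suppose that this section has a zero. Then it vanishes along a $\bK$ stable prime divisor. Since $\kk[\bG]$ is factorial with only scalar units, the divisor has an irreducible equation $p$ which is a semi-invariant. Then $p$ is $\bK_0$ invariant, so $p=P\circ f$ with $P$ an irreducible polynomial.

If $P'\circ f$ vanishes on the divisor, then $(P'\circ f)/p$ is a regular $\bK_0$ invariant, and so $P$ divides $P'$. Hence $f$ maps $\{p=0\}$ dominantly to $\{P=0\}$. At a general point of the divisor the image of $df$ therefore contains the hyperplane $\Ker dP$. It is not contained in this hyperplane, because $dP\circ df=dp\neq0$ there. So $df$ is surjective at that point, a contradiction.
\end{proof}

\subsection{}\label{4.5}

\begin{prop}
The stabilizer of $1\in\bG$ in $\fk$ is $\fa$, embedded diagonally, and the normal space $\fg/\fk\cdot1$ is isomorphic to $\fa^*$. Moreover $\fa=\fq_\Lambda$ and $\ell(\fa)=r$.
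\end{prop}

\begin{proof}
One has $\fk=\operatorname{Lie}\bK_0\oplus\mathfrak c$, where
$$\mathfrak c=\{(z_-,z_+)\in\fz\times\fz\mid(w_2\lambda,z_-)=(w_1\lambda,z_+)\text{ for all }\lambda\in\Omega\}.$$
The stabilizer consists of the pairs $(y,y)$ with $y\in\fq$ annihilated by the characters in $(w_1-w_2)\Omega=\Theta$. So it is $\fa$.

Next, $\fk\cdot1=\fu_-+\fu_++\mathfrak d$, where $\mathfrak d=\{z_--z_+\mid(z_-,z_+)\in\mathfrak c\}$. An element $\zeta\in\fz$ is orthogonal to $\mathfrak d$ if and only if, for some $\lambda\in\Omega$, both $w_1\lambda$ and $w_2\lambda$ project orthogonally to $\zeta\in\fz$. As $(w_1-w_2)\lambda\in\fz$, this forces $w_1\lambda=w_2\lambda$. Now $\Ker(w_1-w_2)$ lies in $\Omega$ and is stable under $w_1$. So the orthogonal of $\mathfrak d$ in $\fz$ is the projection of this kernel, that is
$$\mathfrak d=\fz\cap\Ker(w_1-w_2)^\perp=\Theta.$$
Thus $\fk\cdot1=\fq^\perp+\Theta=\fa^\perp$, and the Killing form identifies the normal space with $\fa^*$.

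We are now in the setting of \ref{3.1}, with $X=\bG$, $x_0=1$ and $\varepsilon=\exp$, condition (b) being Lemma \ref{4.4}. By Lemma \ref{3.1}, $\bar f_\lambda$ lies in $S(\fa)\subset S(\fq)$. Since $\exp$ commutes with conjugation by $\bQ$, Lemma \ref{4.3} shows that $\bar f_\lambda$ is a semi-invariant of $\fq$ of weight $(w_1-w_2)\lambda$. These weights span $\Theta$. Together with Lemma \ref{4.2}, this gives $\fa=\fq_\Lambda$. Finally $\ell(\fa)\leq r$ by Lemma \ref{4.2}, and Lemma \ref{3.2} then gives equality.
\end{proof}

\section{Truncated Biparabolics - Stabilizers and Integrality}\label{5}

\subsection{}\label{5.1}

The following is well known.

\begin{lemma}
Let $\theta$ be an automorphism of a connected semisimple group $\bM$. For general $g\in\bM$, the fixed points of $\Int(g)\theta$ lie in a maximal torus.
\end{lemma}

\begin{proof}
These fixed points form the stabilizer of $g$ for the action $p\cdot g=pg\theta(p)^{-1}$. After translating $g$, we may assume that $\theta$ preserves a Borel subgroup and a maximal torus $\bT$ in it.

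Let $O$ be a $\theta$ orbit of roots and $t\in\bT$. On the sum of the root spaces in $O$, the operator $(\Ad(t)\theta)^{|O|}$ is a fixed non-zero multiple of the scalar $\prod_{\alpha\in O}\alpha(t)$. This is non-constant in $t$, as the roots in $O$ have the same sign. So for general $t$ the operator $\Ad(t)\theta$ has no non-zero fixed vector in the sum of all the root spaces. It follows that $\bM\cdot\bT$ is dense, and that the stabilizer of $t$ has Lie algebra $(\operatorname{Lie}\bT)^\theta$. The latter contains a regular element, namely the sum of the positive coroots. So the stabilizer normalizes $\bT$.

Suppose that $sn_w$ stabilizes $t$, where $s\in\bT$ and $n_w$ is a fixed representative of an element $w$ of the Weyl group. Then $c_w:=n_w\theta(n_w)^{-1}$ lies in $\bT$ and $s\,w(t)\,c_w\,\theta(s)^{-1}=t$. Applying the $\theta$ invariant character $\chi=\sum_{\alpha>0}\alpha$ gives $\chi(w(t)t^{-1})\chi(c_w)=1$. If $w\neq1$ then $w^{-1}\chi\neq\chi$, and this fails for general $t$.
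\end{proof}

\subsection{}\label{5.2}

\begin{lemma}
Let $\bP_1,\bP_2$ be parabolic subgroups of a connected semisimple group $\bG$. Let $\rho_i:\bP_i\to\bM$ be surjective homomorphisms with solvable kernels, where $\bM$ is semisimple and adjoint. Then for general $g\in\bG$ the group
$$\mathbf E_g=\{p\in\bP_1\cap g\bP_2g^{-1}\mid\rho_1(p)=\rho_2(g^{-1}pg)\}$$
lies in a Borel subgroup of $\bG$.
\end{lemma}

\begin{proof}
The kernel of $\rho_1$ is the product of the unipotent radical of $\bP_1$ and the centre of a Levi factor. So the inverse image of a Borel subgroup of $\bM$ is a Borel subgroup of $\bG$. It thus suffices to show that $\rho_1(\mathbf E_g)$ lies in a Borel subgroup of $\bM$. We argue by induction on the rank of $\bG$.

If $\bP_1=\bG$, then $\bP_2=\bG$ by comparison of ranks, and $\rho_1=\theta\rho_2$ for an automorphism $\theta$ of $\bM$. Then $\rho_1(\mathbf E_g)$ is fixed by $\Int(\rho_1(g))\theta$, and Lemma \ref{5.1} applies.

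Otherwise $\bM$ has smaller rank than $\bG$. Let $\bP_1g_0\bP_2$ be the open double coset, and set $\bQ_0=\bP_1\cap g_0\bP_2g_0^{-1}$. Define $\varphi_1,\varphi_2:\bQ_0\to\bM$ by $\varphi_1(q)=\rho_1(q)$ and $\varphi_2(q)=\rho_2(g_0^{-1}qg_0)$. The group $\bQ_0$ is connected, and the $\bP_i':=\varphi_i(\bQ_0)$ are parabolic subgroups of $\bM$ \cite[14.22]{B}.

Let $\bM'$ be the quotient of $\bQ_0$ by its largest solvable normal subgroup. Since $\Ker\varphi_i$ is solvable, the quotient map factors as $\rho_i'\varphi_i$, with $\rho'_i:\bP'_i\to\bM'$ surjective and with solvable kernel. These data satisfy the hypotheses of the lemma in $\bM$, and define groups $\mathbf E'_m$, $m\in\bM$.

Write $g=p_1g_0p_2^{-1}$ with $p_i\in\bP_i$, and set $m=\rho_1(p_1)^{-1}\rho_2(p_2)$. Then
$$p_1^{-1}\mathbf E_gp_1=\{q\in\bQ_0\mid\varphi_1(q)=m\varphi_2(q)m^{-1}\}.$$
For such a $q$ one has $\rho_1'(\varphi_1(q))=\rho_2'(\varphi_2(q))=\rho_2'(m^{-1}\varphi_1(q)m)$. So $\rho_1(p_1^{-1}\mathbf E_gp_1)\subset\mathbf E'_m$. The map $(p_1,p_2)\mapsto m$ is onto $\bM$, so for general $g$ we may take $m$ general. The induction hypothesis concludes the proof.
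\end{proof}

\subsection{}\label{5.3}

\begin{proof}[Proof of Theorem \ref{1.4}]
By Proposition \ref{4.5}, the action of $\bK$ on $\bG$ satisfies the conditions of \ref{3.1}, with $N\cong\fa^*$, $\fa=\fq_\Lambda$ and $r=\ell(\fa)$. So (ii) is Proposition \ref{3.3}.

The two components of an element of $\bK$ have the same image in the adjoint group $\bM$ of $\bL$. Take $\bP_1=\bP_-$ and $\bP_2=\bP_+$ in Lemma \ref{5.2}, with their projections onto $\bM$. The first projection embeds $\bK^g$ in $\mathbf E_g$, hence for general $g$ in a Borel subgroup. A reductive subgroup of a Borel subgroup is commutative. So (i) follows from Proposition \ref{3.4}.

Since $Sy(\fa)=Y(\fa)$, assertion (ii) puts us under the hypotheses of \ref{2.2}. Every $s\in\eta+V$ is regular and fixed by $\bD$. By (i), $\bD$ is central in $\bA^s$. Then (iii) follows from Proposition \ref{2.3}.
\end{proof}

\textbf{Remark}. If $\pi_1\cup\pi_2=\pi$, then $\fa$ contains $x_\alpha$ or $x_{-\alpha}$ for each $\alpha\in\pi$. So $\ad h$ has integer eigenvalues on the whole of $\fg$.

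\subsection{}\label{5.4}

In type $E_8$ the centralizer of a highest root vector is a truncated parabolic whose invariant algebra is not polynomial \cite{Y2}. It had been hoped that an adapted pair might explain this example \cite[1.4]{FJ2}. Theorem \ref{1.4}(ii) rules this out.

\begin{cor}
The centralizer of a highest root vector in type $E_8$ has no adapted pair.
\end{cor}

\section{Centralizers}\label{6}

\subsection{}\label{6.1}

Adapted pairs for some centralizers, in particular in type $A$, were constructed in \cite{J4}. The type $A$ pairs are known to be integral \cite[1.4]{J5}. We use the theorem that the index of any centralizer in a semisimple Lie algebra $\fg$ equals the rank of $\fg$ \cite{Y1,dG,CM}.

\begin{thm}
Let $\bG$ be the adjoint group of $\fg$, let $e\in\fg$ be nilpotent, and let $\bA$ be the identity component of $\bG^e$. Then assertions (i)--(iii) of Theorem \ref{1.4} hold for $\fa=\fg^e$, with $Y(\fg^e)$ in place of $Sy(\fq)$. Moreover the semisimple element of any adapted pair has integer eigenvalues on $\fg$.
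\end{thm}

\begin{proof}
In \ref{3.1} take $\bK=\bG$, $X=\fg$, $x_0=e$ and $\varepsilon(v)=e+v$. Let $r$ be the rank of $\fg$, and let $f$ be given by homogeneous generators of $\kk[\fg]^{\bG}$. Condition (b) is Kostant's criterion for regularity \cite{K1}. One has $N=\fg/[\fg,e]\cong\fa^*$ and $\ell(\fa)=r$, and the general stabilizer is a torus. So (i) and (ii) follow from Propositions \ref{3.4} and \ref{3.3}.

Let $(h,\eta)$ be an adapted pair, and choose $N\subset\fg$ stable under the torus $\bT$ of \ref{2.1}. By Lemma \ref{3.2}, $e+c\eta$ is regular in $\fg$ for general $c\in\kk$. By \ref{3.3}$(*)$ it is annihilated by $f$, so it is regular nilpotent. Its centralizer in $\bG$ is therefore unipotent \cite{K1}. This centralizer contains the diagonalizable group $\bD$, so $\bD$ is trivial. By \ref{2.1}, $h$ has integer eigenvalues on $\fg$.
\end{proof}

\section{A Regular Lie Algebra Without Integrality}\label{7}

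\subsection{}\label{7.1}

By Proposition \ref{2.3}, a counterexample must have non-commutative general stabilizers. We obtain one from a subspace of the prehomogeneous space $\Lambda^2\kk^5\otimes\kk^3$ of Sato and Kimura \cite{SK}.

Let $U$, $E$, $C$ be vector spaces with bases $\{u_1,u_2\}$, $\{e_1,e_2,e_3\}$, $\{c_1,c_2,c_3\}$. Set
$$\bS=\big((SL(U)\times SL(E))\ltimes\Hom(U,E)\big)\times SL(C),$$
whose first factor acts on $U\oplus E$ preserving $E$. Its Lie algebra $\fs$ is perfect, of dimension $25$. Consider the submodule of $\Lambda^2(U\oplus E)\otimes C$ given by
$$X=X_0\oplus X_1,\qquad X_0=U\otimes E\otimes C,\quad X_1=\Lambda^2E\otimes C.$$
It has dimension $18+9=27$. An element $\phi\in\Hom(U,E)\subset\fs$ annihilates $X_1$ and sends $u\otimes e\otimes c$ to $(\phi(u)\wedge e)\otimes c$.

Let $\fa=\fs\ltimes X^*$, with $X^*$ a commutative ideal. This is a perfect algebraic Lie algebra of dimension $52$, and $\fa^*=\fs^*\oplus X$. Omit tensor signs and write $e_{ij}=e_i\wedge e_j$. Define $\eta=\eta_0+\eta_1\in X$ and $v_1,v_2\in X$ by
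$$\eta_0=u_1(e_1c_2+e_2c_1)+u_2(e_1c_1+e_3c_3),\quad\eta_1=e_{23}c_2,\qquad v_1=u_2e_2c_2,\quad v_2=e_{12}c_3 .$$
Set $V=\kk v_1\oplus\kk v_2$.

\subsection{}\label{7.2}

\begin{lemma}
The stabilizer of $\eta$ in $\fs$ is zero, and $X=\fs\eta\oplus V$.
\end{lemma}

\begin{proof}
Let $\fs_0=\mathfrak{sl}(U)\times\mathfrak{sl}(E)\times\mathfrak{sl}(C)$, which has dimension $19$. View $\eta_0$ as $u_1M_1+u_2M_2$, where
$$M_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad M_2=\begin{pmatrix}1&0&0\\0&0&0\\0&0&1\end{pmatrix}.$$
The determinant is an $\fs_0$ equivariant map $X_0\to S^3U$, and
$$\det(\eta_0+sv_1)=-u_1^2u_2+su_2^3.$$
The cubic $u_1^2u_2$ has zero stabilizer in $\mathfrak{sl}(U)$, and $u_2^3\notin\mathfrak{sl}(U)u_1^2u_2$. So $v_1\notin\fs_0\eta_0$, and the stabilizer of $\eta_0$ in $\fs_0$ consists of the pairs $(y,y')$ of traceless matrices with $yM_i+M_i\,{}^ty'=0$ for $i=1,2$.

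As $M_1+M_2$ is invertible, $y$ determines $y'$, and $y$ must commute with
$$M_1(M_1+M_2)^{-1}=\begin{pmatrix}1&-1&0\\0&1&0\\0&0&0\end{pmatrix}.$$
So this stabilizer has dimension $2$. It has the basis
$$y_1=(\diag(1,1,-2),\diag(-1,-1,2)),\qquad y_2=(e_2\mapsto e_1,\ c_2\mapsto-c_1),$$
where $y_2$ annihilates the other basis vectors. Hence $X_0=\fs_0\eta_0\oplus\kk v_1$.

The elements of $\fs$ sending $\eta$ into $X_1$ form the space $\kk y_1\oplus\kk y_2\oplus\Hom(U,E)$, of dimension $8$. One has $y_1\eta=-2e_{23}c_2$ and $y_2\eta=e_{13}c_2-e_{23}c_1$. The images of $\eta$ under the elementary maps $u_i\mapsto e_j$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
&$e_1$&$e_2$&$e_3$\\
\hline
$u_1$&$e_{12}c_1$&$-e_{12}c_2$&$-e_{13}c_2-e_{23}c_1$\\
$u_2$&$e_{13}c_3$&$-e_{12}c_1+e_{23}c_3$&$-e_{13}c_1$\\
\hline
\end{tabular}
\end{center}
These eight vectors span the same space as the eight basis vectors $e_{ij}c_k$ ($i<j$) other than $v_2$. Both assertions follow.
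\end{proof}

\subsection{}\label{7.3}

Define $h\in\fs_0$ to act on $U$, $E$, $C$ respectively by
$$\diag(-3,3),\qquad\diag\big(\tfrac32,\tfrac{15}2,-9\big),\qquad\diag\big(-\tfrac{11}2,\tfrac12,5\big).$$
Each of the five terms of $\eta$ has eigenvalue $-1$, whilst $hv_1=11v_1$ and $hv_2=14v_2$.

\begin{prop}
The Lie algebra $\fa$ is regular of index $2$, and $(h,\eta)$ is an adapted pair for $\fa$.
\end{prop}

\begin{proof}
Every coadjoint orbit projects onto an $\bS$ orbit in $X$, so $\ell(\fa)\geq27-25=2$. By Lemma \ref{7.2}, $\fa^\eta$ is the annihilator of $\fs\eta$ in $X^*$, which has dimension $2$. So $\ell(\fa)=2$, $\eta$ is regular and the pair is adapted.

As $\fa$ is perfect, $Sy(\fa)=Y(\fa)$. A general $x\in X$ has zero stabilizer in $\fs$, so the group $X^*$ acts transitively on $\fs^*+x$. Hence $Y(\fa)=\kk[X]^{\bS}$. It remains to show that this algebra is polynomial.

The two-dimensional torus which rescales $X_0$ and $X_1$ separately normalizes the image of $\bS$. Let $\tilde\bS$ be the group they generate, and let $z$ be the projection of $X$ onto $X_1$. The elements $h+1$ and $\frac12y_1+z$ of $\operatorname{Lie}\tilde\bS$ annihilate $\eta$. They act on $(v_1,v_2)$ with eigenvalues $(12,15)$ and $(0,3)$ respectively. So at a general point $x\in\eta+V$ the tangent space to the $\tilde\bS$ orbit contains $V$. It also contains $\fs x$, which is a complement to $V$ by Lemma \ref{7.2}. Thus $\tilde\bS$ has a dense orbit in $X$.

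We conclude by the usual argument \cite[\S4]{SK}. The algebra $\kk[X]^{\bS}$ is spanned by semi-invariants of $\tilde\bS$, and it contains all of them since $\fs$ is perfect. Up to scalars, these are the monomials in the equations of the prime divisors lying outside the dense orbit. Two semi-invariants with the same character are proportional. So distinct monomials have distinct characters, and they are linearly independent. Hence $\kk[X]^{\bS}$ is polynomial.
\end{proof}

\subsection{}\label{7.4}

On $\mathfrak{sl}(E)\subset\fa$ the operator $\ad h$ has the eigenvalue $\frac32-(-9)=\frac{21}2$. With Proposition \ref{7.3}, this proves Theorem \ref{1.5}. By \ref{1.2} the generators of $Y(\fa)$ have degrees $12$ and $15$.

\medskip
\textbf{Remarks}. Theorem \ref{1.4}(ii) does not extend to all Lie algebras without proper semi-invariants either. Take $\mathfrak{sl}(U)\ltimes(S^5U)^*$ with $\eta=u_1^4u_2$ and $h=\diag(-\frac13,\frac13)$. This is an adapted pair with exponents $\frac13,1,\frac53$, so by \ref{1.2} the invariant algebra is not polynomial.

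We do not know whether the denominators of the eigenvalues of $\ad h$ stay bounded as $\fa$ runs over all regular Lie algebras.

\section{Index of Notation}

Each symbol is listed under the subsection which introduces it.

\medskip
\ref{1.1}\quad $\bA,\ Y(\fa),\ Sy(\fa),\ \bA^\xi,\ \fa^\xi,\ \ell(\fa),\ V,\ m_i$.

\ref{1.2}\quad $\fa_\Lambda,\ \fg,\ \fh,\ \Delta,\ \pi,\ \fn_1^-,\ \fn_2,\ \fq$.

\ref{2.1}\quad $\bT,\ \bD,\ t_c$.

\ref{3.1}\quad $\bK,\ \mathscr T,\ N,\ \varepsilon,\ f,\ \bar p$.

\ref{3.2}\quad $F_d$.

\ref{4.1}\quad $w_i,\ E_i,\ \pi_\cap,\ \fz,\ \fh_0,\ \Theta,\ \Omega,\ \Omega^+,\ r,\ \ft$.

\ref{4.3}\quad $\bL,\ \bZ,\ \bP_\pm,\ \bU_\pm,\ \bQ,\ \bK_0,\ f_\lambda$.

\ref{7.1}\quad $\bS,\ X_0,\ X_1,\ \eta_0,\ \eta_1,\ v_1,\ v_2$.

\end{document}
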